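\documentclass[reprint,amsmath,amssymb,aps,prx]{revtex4-2}
\usepackage{bm}
\newcommand{\eps}{\varepsilon}
\newcommand{\um}{\,\mu\mathrm{m}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title{A Coplanar Linear Ion Trap with Motional Heating Below the Blade-Trap Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A monolithic blade trap has recently confined Yb$^+$ at about 3~MHz, with an
ion-electrode distance of $250\um$, a numerical aperture (NA) of 0.7, and a
heating rate of 1.1 quanta/s in its quieter radial mode. We prove that
symmetric traps with four convex blades have a surface-noise floor at given
radio-frequency (RF) voltage and confinement, and we give a linear trap with one
radial branch below that floor. Its two RF wires and its control electrodes are
centered on a plane containing the ions. For motion normal to this plane, the
force from electrode-voltage noise vanishes, and surface noise can be made
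arbitrarily small at fixed RF voltage by thinning the wires. We compare it with a
model of the monolithic trap that has the same surface quality. At equal
distance, wires $10\um$ in diameter lower the surface-noise heating at least
23-fold, to about 0.05 quanta/s or less, at up to 3.4 times the voltage. At equal
voltage, diameters of 5.5 and $2.7\um$ give factors of at least 2.0 and 3.1. The
open NA exceeds 0.99 on both sides. The costs are a noisier in-plane branch and a
large RF field on the wires. All results are analytic; no device was built or
simulated.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Trapped-ion computers and simulators couple their qubits through collective
motion~\cite{Bruzewicz,Monroe}. Electric-field noise heats this motion. Part of
the noise comes from the voltages on the electrodes, and part from their
surfaces~\cite{Turchette,Brownnutt}. Both parts fall with the ion-electrode
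distance $d$, but the RF voltage needed for a given confinement grows as $d^2$.
The conflict is most severe for heavy ions.

Menon \emph{et al.}~\cite{Menon} addressed it with a fused-silica monolithic
blade trap. At $d=250\um$ and an RF amplitude of 483~V, they measured
$1.1\pm0.1$ quanta/s on a 2.91~MHz radial mode of $^{171}$Yb$^+$, and
$12.7\pm1.8$ quanta/s on the other radial mode. They identify technical noise as
a likely limit, perhaps combined with surface noise on the quieter mode. Brucke
\emph{et al.}~\cite{Brucke} have since found a similar anisotropy, and point out
that co-wiring the RF blades suppresses their differential noise.

Electrode shape can reduce both kinds of noise. Simulations of a skeleton trap
predict about half the total heating of a blade trap with the same
$d$~\cite{Chu}. Freeform inverse design has lowered the squared axial field per
volt by factors of 24 and 423 in two printed designs~\cite{Morrison}, and the
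trench geometry of surface traps has been studied numerically~\cite{Teller}. The
closest analytic work is by Low, Herskind, and Chuang~\cite{Low}. They formulated
the geometric noise factor used below and evaluated it for planes, spheroids, and
a hole in a thin sheet.

Here we bound the heating attainable with blades and show that a coplanar trap
goes below the bound, by a factor that diverges as its wires are thinned. The
layout itself is known. Chiaverini \emph{et al.}~\cite{Chiaverini} described two
RF electrodes flanked by two RF grounds, with the ions between them and with
freestanding wires as an option. Planar ring traps are older still~\cite{Brewer}.
Our contribution is the noise suppression that this layout allows, proved for
electrodes of finite thickness and with the loss of RF efficiency included. We
improve on the heating and optical access of Ref.~\cite{Menon} at the level of
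design. We do not claim a measured record.

Section~\ref{sec:design} defines the trap and the noise model.
Section~\ref{sec:potential} treats the confinement, and Sec.~\ref{sec:heating}
compares heating rates. Section~\ref{sec:discussion} discusses uses and
limitations. The proofs are in the appendices.

\section{Design and Noise Model}
\label{sec:design}

The ion is at the origin and the trap axis is $x$. Two round wires of radius
$\rho$ run along $x$ through $(y,z)=(\pm D,0)$, so that $d=D-\rho$. Both carry an
RF amplitude $V$ relative to two plates, which occupy $|y|\ge B$ and are centered
on $z=0$. The plates have half-thickness $h\le B/8$ and semicircular edges. They
are segmented to provide axial control, with the two faces of each segment
forming one conductor. Throughout,
\begin{equation}
\eps=\rho/D\le0.05,\qquad b=B/D\ge2 .
\label{eq:range}
\end{equation}
Every ray from the ion that leaves the plane by more than
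$\arcsin(1/9)\approx6.4^\circ$ is unobstructed. The open NA therefore exceeds
0.99 along both $+z$ and $-z$, although access exactly along $y$ is blocked.

We use the standard patch model~\cite{Turchette,Low}. Let $P(\bm r,\bm s)\,dA$ be
the potential at $\bm r$ when the surface element $dA$ at $\bm s$ has unit
potential and all other surfaces are grounded. Write
$\sigma_i(\bm s)=\partial_iP(0,\bm s)$. For fluctuations with short-range
correlations, an ion of mass $m$ and charge $e$ heats along direction $i$ at the
rate
\begin{equation}
\dot{\bar n}_i=\frac{e^2S_0(\omega)}{4m\hbar\omega}\,\Lambda_i,
\qquad \Lambda_i=\int\sigma_i^2\,dA .
\label{eq:model}
\end{equation}
Here $\omega$ is the secular frequency, $S_0$ describes the surface, and
$\Lambda_i$ depends only on geometry. Thin lossy films on the metal lead to the
same form~\cite{Kumph}. All comparisons below hold $S_0$ and $\omega$ fixed.

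Our upper bounds do not require short-range correlations. If the cross-spectral
density of the surface potential obeys $\int|C(\bm s,\bm s')|\,dA'\le S_0$, then
$2|\sigma\sigma'|\le\sigma^2+\sigma'^2$ shows that Eq.~\eqref{eq:model} is an
upper limit on the rate.

As in Ref.~\cite{Menon}, the RF curvature at the ion is written $\kappa V/d^2$.
For a given ion, drive frequency, voltage, and secular frequency, $\kappa/d^2$ is
fixed. The heating rate is then proportional to
\begin{equation}
M_i=\Lambda_id^4/\kappa^2 ,
\label{eq:M}
\end{equation}
which does not depend on the size of the trap. Thus $\Lambda_id^4$ compares shapes
at equal distance, and $M_i$ compares them at equal voltage. In both traps $V$ is
the full voltage difference, so a balanced drive gives no advantage in this
comparison.

\section{Trap Potential and Micromotion}
\label{sec:potential}

We calculate RF fields for axially uniform electrodes, neglecting segment gaps and
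end effects. The two mirror symmetries then put the RF null on the whole $x$ axis,
and there is no axial micromotion. Appendix~\ref{app:rf} proves that
\begin{equation}
\kappa\ge\frac{2\chi(1-\eps)^2}{L},
\label{eq:kappa}
\end{equation}
where
\begin{equation}
\chi=1-\frac1{b^2}-6\eps^2,\qquad
L=\ln\frac{2(b^2-1+2\eps)}{\eps(1-\eps/2)} .
\label{eq:L}
\end{equation}
Thinning the wires costs efficiency only logarithmically. For $b=4$ and
$\eps=0.02$, we have $L=7.326$ and $\kappa\ge0.245$. The blade trap of
Ref.~\cite{Menon} has $\kappa\approx0.83$. The RF field averaged around a wire
satisfies
\begin{equation}
\bar E\le\frac{\kappa V}{d^2}\,\frac{D}{2\chi\eps}.
\label{eq:Ebar}
\end{equation}

In the limit of thin electrodes, the radial pseudopotential barrier is at least
$m\omega^2D^2/[8(1+b^{-2})]$. For $^{171}$Yb$^+$ at 2.8~MHz and $b=4$, this is
about 4~eV at $d=250\um$ and 1.2~eV at $d=136\um$. These are not dynamical escape
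thresholds of the kind computed in Ref.~\cite{Menon}.

\section{Motional Heating Rates}
\label{sec:heating}

\subsection{Electrode-voltage noise}

Each electrode is its own image under $z\to-z$. For any electrode voltages, the
potential is therefore even in $z$, and
\begin{equation}
E_z(x,y,0,t)=0 .
\label{eq:null}
\end{equation}
Noise from voltage sources, filters, ground connections, and the RF drive exerts
no force along $z$ on any ion in the plane. No matching between channels is
needed. This extends the co-wiring argument of Ref.~\cite{Brucke} to all
electrodes. The same symmetry makes $z$ a principal axis for every static setting.
Noise in the curvature, which causes dephasing and parametric heating, remains.

\subsection{Surface noise}

Independent patches do not respect the mirror symmetry, but the symmetry still
limits their effect. By reciprocity, $\sigma_z$ is, up to sign, the charge density
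that a unit $z$ dipole at the ion induces on grounded electrodes. The dipole
potential vanishes on $z=0$. A wire centered on this plane therefore draws no net
charge, and its charge density stays bounded as its area shrinks.

Appendix~\ref{app:noise} turns this observation into a bound. For any
segmentation of the plates with rounded edges,
\begin{equation}
\Lambda_zD^4\le\frac{3\eps}{16}\,\frac{1+17\eps^2}{1-\eps}
+\frac{0.0761}{b^4}.
\label{eq:upper}
\end{equation}
The two terms come from the wires and the plates. Taking $b=\eps^{-1/4}$ in
Eqs.~\eqref{eq:kappa} and \eqref{eq:upper} gives
\begin{equation}
M_z=O(\eps\ln^2\eps)\longrightarrow0\qquad(\eps\to0).
\label{eq:zero}
\end{equation}
Within the patch model, fixing the RF voltage and the confinement thus places no
positive lower limit on the heating of this radial branch.

\subsection{The limit for blade traps}

By a \emph{blade trap} we mean four axially uniform conductors with smooth,
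convex, unbounded cross sections. One lies in each open quadrant of the $yz$
plane, and they are mirror images of one another. Their angle, thickness, and tip
shape are arbitrary. A static bias between the two diagonal pairs produces a
quadrupole proportional to $yz$. The radial modes then lie at $\pm45^\circ$, and
both have the noise factor $\bar\Lambda=(\Lambda_y+\Lambda_z)/2$.

Appendix~\ref{app:blades} proves that every blade trap has $\kappa\le4/\pi$ and
\begin{equation}
\bar M=\frac{\bar\Lambda d^4}{\kappa^2}
\ge\frac{3}{64}\sqrt{\frac{\pi}{\kappa}}\ge\frac{3\pi}{128}>0.0736 .
\label{eq:floor}
\end{equation}
No choice of blade shape in this class can reproduce Eq.~\eqref{eq:zero} for these
modes.

A stronger bound holds for the dimensions of Ref.~\cite{Menon}. Our
\emph{reference trap} is a blade trap with $d=250\um$ whose tips contain cylinders
of radius $95\um$, centered $345\um$ from the ion and $30^\circ$ from the $y$
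axis. These cylinders leave apertures of 0.69 and 0.24 NA, close to the reported
0.7 and 0.23. Whatever the rest of the convex blade looks like,
\begin{equation}
\Lambda_yd^4\ge0.1181,\quad \Lambda_zd^4\ge0.0587,\quad
\bar\Lambda d^4\ge0.0884 .
\label{eq:ref}
\end{equation}
We assign this trap the reported values $\kappa=0.83$ and $V=483$~V.

\subsection{Comparison}

\begin{table}[t]
\caption{The $z$ mode of the coplanar trap ($b=4$) and the radial modes of the
reference trap, at equal RF curvature and surface quality. The entries evaluate
Eqs.~\eqref{eq:kappa}, \eqref{eq:Ebar}, \eqref{eq:upper}, and \eqref{eq:ref}. The
reduction is the ratio of surface-noise heating rates.}
\label{tab:main}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & Reference & $\eps=0.05$ & $0.02$ & $0.01$\\
\hline
$\kappa$ & 0.83 & $\ge0.259$ & $\ge0.245$ & $\ge0.229$\\
$10^3\Lambda d^4$ & $\ge88.4$ & $\le8.63$ & $\le3.83$ & $\le2.11$\\
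$M$ & $\ge0.128$ & $\le0.129$ & $\le0.064$ & $\le0.041$\\
NA along $z$ & 0.7 & $>0.99$ & $>0.99$ & $>0.99$\\
\hline
\multicolumn{5}{c}{Equal distance, $d=250\um$}\\
$2\rho$ ($\mu$m) & & 26 & 10 & 5.1\\
$V$ (kV) & 0.483 & $\le1.55$ & $\le1.64$ & $\le1.76$\\
$\bar E$ (MV/m) & & $\le19$ & $\le44$ & $\le87$\\
Reduction & & $\ge10$ & $\ge23$ & $\ge41$\\
\hline
\multicolumn{5}{c}{Equal voltage, $V\le483$~V}\\
$d$ ($\mu$m) & 250 & 140 & 136 & 131\\
$2\rho$ ($\mu$m) & & 15 & 5.5 & 2.7\\
$\bar E$ (MV/m) & & $\le11$ & $\le24$ & $\le46$\\
Reduction & & $\ge0.99$ & $\ge2.0$ & $\ge3.1$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:main} combines the bounds. Each reduction is a lower bound for the
blades divided by an upper bound for the wires, so it is guaranteed within the
model. The designs with $\eps=0.02$ and $0.01$ also lie below the floor of
Eq.~\eqref{eq:floor}. If the reference mode had any radial direction other than
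$45^\circ$, Eq.~\eqref{eq:ref} would still guarantee 66\% of each listed
reduction.

The measured 1.1 quanta/s of Ref.~\cite{Menon} includes technical noise, so it is
an upper limit on the surface contribution. Suppose that the reference trap
represents that device and that the new electrodes have the same $S_0$. At
$d=250\um$ and 2.91~MHz, the surface-noise heating is then
\begin{equation}
\dot{\bar n}_z\lesssim
\begin{cases}
0.05\ \text{quanta/s}, & \eps=0.02,\\
0.03\ \text{quanta/s}, & \eps=0.01.
\end{cases}
\end{equation}
By Eq.~\eqref{eq:null}, the electrode voltages add no force noise to this.

The in-plane radial mode becomes worse. We give only an estimate for it, on which
none of the bounds depends. A $y$ dipole induces on each wire a line charge of
about $2\pi\psi_y/\ln(1/\eps)$, where $\psi_y=y/4\pi r^3$. Spreading this charge
around the wires gives
\begin{equation}
\Lambda_y\approx\frac{3}{32\,\eps\ln^2(1/\eps)\,D^4}.
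\end{equation}
For $\eps=0.02$, this is about 3 times the reference bound at equal distance and
about 40 times at equal voltage. A mode tilted from $z$ toward $y$ by an angle
$\theta$ has the noise factor $\Lambda_z\cos^2\theta+\Lambda_y\sin^2\theta$. By
the same estimate, the surface noise doubles near $\theta=7^\circ$. Voltage noise
returns at $\sin^2\theta$ times its in-plane value.

\section{Discussion}
\label{sec:discussion}

For one radial branch, the coplanar trap combines \emph{(i)} surface noise below
the blade-trap floor, \emph{(ii)} no force noise from electrode voltages, and
\emph{(iii)} an open NA above 0.99. The reductions of 23 and 41 at equal distance
compare with about 2 for the skeleton trap~\cite{Chu}, although that figure refers
to total heating and ours to one branch. The exact zero in Eq.~\eqref{eq:null}
compares with the finite suppression that Ref.~\cite{Morrison} obtained for axial
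motion.

The design suits gates and simulations that use a single transverse branch,
especially those that rely on its center-of-mass mode. The bounds hold at every
point of the axis. The general bound for planar electrodes,
Eq.~\eqref{eq:footprint}, also covers rings and other patterns that could surround
a two-dimensional crystal. Experiments that need both radial branches to be quiet
are better served by blades.

Several questions require an experiment. The $\eps=0.02$ design at $d=250\um$ needs
up to 1.64~kV, beyond the 1~kV tested in Ref.~\cite{Menon}. Surface fields of tens
of MV/m may cause field emission or change $S_0$. The model omits exposed
dielectrics, wire vibrations, and fields from outside the trap. Compensating a
stray field along $z$ requires an out-of-plane electrode, which
Eq.~\eqref{eq:null} does not protect. Axial control will need larger voltages,
because the segments are farther from the ions. We also have not shown that the
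wires can be fabricated monolithically with the plates.

Finally, the motional coherence time of about 95~ms in Ref.~\cite{Menon} is set
mainly by dephasing, which this design does not reduce. We claim no improvement of
that time or of the reported Bell-state contrast. The lower heating rate would
matter most once the trap frequency is better stabilized, and in long chains, where
center-of-mass heating grows with the number of ions.

\appendix

\section{RF efficiency}
\label{app:rf}

Let $\zeta=y+iz$. Let $\phi$ be the bounded potential equal to $V$ on and inside
the wires and to 0 on and inside the plates. Define the charge distribution
$\lambda$ by $-\nabla^2\phi=2\pi\lambda$. The maximum principle gives
$0\le\phi\le V$. Hence $\lambda\ge0$ on the wires and $\lambda\le0$ on the plates.
Let $\lambda_0$ be the charge on each wire.

\subsection{Charge on the wires}

The plates contain the two slits $z=0$, $|y|\ge B$. Off these slits, put
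$\tau=(1-\zeta^2/B^2)^{1/2}$ with $\Real\tau>0$, and let $\tau_0=\tau(D)$. The
function
\begin{equation}
g=\ln\left|\frac{\tau+\tau_0}{\tau-\tau_0}\right|
=\ln\frac{B^2|\tau+\tau_0|^2}{|\zeta^2-D^2|}
\end{equation}
is nonnegative, vanishes on the slits, and has unit logarithmic poles at $\pm D$.
It is therefore the sum of the Green's functions of the slit plane with these
poles. A multiple of $g$ dominates $\phi$, so $\phi=O(1/|\zeta|)$ at infinity. The
total charge then vanishes, and the plates carry $-2\lambda_0$.

On a wire surface, $|\zeta^2-D^2|\ge D^2\eps(2-\eps)$ and
\begin{align}
b^2|\tau+\tau_0|^2&\le2b^2(|\tau|^2+\tau_0^2)\nonumber\\
&\le4(b^2-1)+2\eps(2+\eps).
\end{align}
Thus $g\le L$ there. Since $\phi$ vanishes on the slits, it is the Green potential
of $\lambda$. Dropping the nonpositive contribution of the plates gives
\begin{equation}
2V=\phi(D)+\phi(-D)=\int g\,d\lambda\le2\lambda_0L .
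\label{eq:charge}
\end{equation}

\subsection{Curvature at the ion}

The complex gradient is
$(\partial_y-i\partial_z)\phi=\int d\lambda(s)/(s-\zeta)$, so
$\partial_y^2\phi(0)=\Real\int s^{-2}d\lambda$. The gradient vanishes at the wire
centers, which implies $\int(s^2-D^2)^{-1}d\lambda=0$. Therefore
\begin{equation}
\partial_y^2\phi(0)=\int p\,d\lambda,\qquad
p=\Real\left[\frac1{s^2}+\frac{4\eps^2}{s^2-D^2}\right].
\end{equation}
On a wire, $s=\pm D(1+t)$ with $|t|=\eps$. The first-order terms are
$-2t+2\bar t$, which have zero real part. This leaves
\begin{equation}
D^2p=1+\Real\left[\frac{t^2(3+2t)}{(1+t)^2}-\frac{\eps^2}{1+t/2}\right]
\ge1-4.5\eps^2
\end{equation}
for $\eps\le0.05$. On the plates $|s|\ge B$, so $D^2p\le b^{-2}+4\eps^2/3$ for
$b\ge2$. The signs of $\lambda$ now give
\begin{equation}
\kappa V/d^2=\partial_y^2\phi(0)\ge2\lambda_0\chi/D^2 .
\end{equation}
Together with Eq.~\eqref{eq:charge}, this proves Eq.~\eqref{eq:kappa}. Since
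$\bar E=\lambda_0/\rho$, it also proves Eq.~\eqref{eq:Ebar}.

In the thin-electrode limit $\phi=\lambda_0g$, and
\begin{equation}
|\nabla\phi|=\partial_y^2\phi(0)\,\frac{D^2|\zeta|}{|\tau|\,|\zeta^2-D^2|}.
\end{equation}
On the circle $|\zeta|=D$, the last factor is at least $D/(2\sqrt{1+b^{-2}})$.
The pseudopotential is $m\omega^2/2$ times the square of this factor, which gives
the barrier quoted in Sec.~\ref{sec:potential}.

\section{Surface noise of coplanar electrodes}
\label{app:noise}

\subsection{Comparison principle}

Let $\mathcal K'\subset\mathcal K$ be two sets of conductors, each invariant under
$z\to-z$. We show that at any smooth surface point $\bm s$ that they share,
\begin{equation}
|\sigma_z^{\mathcal K}(\bm s)|\le|\sigma_z^{\mathcal K'}(\bm s)| .
\label{eq:compare}
\end{equation}

Let $G_{\mathcal K}$ be the Dirichlet Green's function, with
$-\nabla^2G=\delta$. Put
$u_{\mathcal K}(\bm r)=\partial_{z'}G_{\mathcal K}(\bm r,\bm r')|_{\bm r'=0}$.
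Then $\sigma_z=\partial_nu_{\mathcal K}$, where the unit normal $\bm n$ points into
the vacuum. For small $z'>0$, the method of images shows that
\begin{equation}
G_{\mathcal K}(\bm r,z'\hat{\bm z})-G_{\mathcal K}(\bm r,-z'\hat{\bm z})
\end{equation}
is the Green's function of the upper half of the vacuum, with the plane $z=0$
grounded. A Green's function is nonnegative and increases with its domain.
Dividing by $2z'$ and letting $z'\to0$ gives
$0\le u_{\mathcal K}\le u_{\mathcal K'}$ for $z>0$. Both functions vanish at
$\bm s$, so their normal derivatives obey the same inequalities. The lower half
follows by reflection.

The noise from an electrode can thus be bounded after deleting all the others, and
even part of the electrode itself.

\subsection{Wires}

Take $\mathcal K'$ to be one wire. Use polar coordinates about its axis, with the
ion at radius $D$ and angle $\theta'=0$. After a Fourier transform along $x$, the
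kernel $P$ is
\begin{equation}
\frac1{2\pi\rho}\sum_{l=-\infty}^\infty
\frac{K_l(|k|D)}{K_l(|k|\rho)}\,e^{il(\theta-\theta')},
\end{equation}
where $K_l$ and $I_l$ denote modified Bessel functions~\cite{Watson}. At the ion,
$\partial_z=\pm D^{-1}\partial_{\theta'}$. Parseval's identity gives
\begin{equation}
\Lambda_z^{\rm wire}=\frac1{\pi^2\rho D^2}\sum_{l\ge1}l^2
\int_0^\infty\frac{K_l(kD)^2}{K_l(k\rho)^2}\,dk .
\label{eq:series}
\end{equation}

Define $\gamma_l(\xi)=\xi^lK_l(\xi)/[2^{l-1}(l-1)!]$. Then $\gamma_l(0)=1$ and
$-\gamma_l'/\gamma_l=K_{l-1}/K_l$. The representation
$K_l(\xi)=\int_0^\infty e^{-\xi\cosh t}\cosh(lt)\,dt$ writes $K_l/K_{l-1}$ as a
weighted mean of the increasing function $\cosh(lt)/\cosh[(l-1)t]$. The
$\xi$ derivative of this mean is minus the covariance of that function with
$\cosh t$, and is therefore nonpositive. Hence $\ln\gamma_l$ is concave. Since
$D=\rho+d$, it follows that $\gamma_l(kD)\le\gamma_l(k\rho)\gamma_l(kd)$, that is,
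\begin{equation}
K_l(kD)/K_l(k\rho)\le\eps^l\gamma_l(kd).
\end{equation}

Let $c_l=\int_0^\infty\gamma_l^2\,d\xi$, so that $c_1=3\pi^2/32$. For $l\ge2$, the
bound $\gamma_l\le1$ gives
\begin{equation}
c_l\le\int_0^\infty\!\gamma_l\,d\xi
=\frac{\sqrt\pi\,\Gamma(l+\frac12)}{\Gamma(l)}\le\sqrt{\pi l}\le l^2c_1 .
\end{equation}
Substituting in Eq.~\eqref{eq:series} and using $\eps\le0.05$, we obtain
\begin{equation}
\Lambda_z^{\rm wire}\le\frac{3\rho}{32D^4d}\sum_{l\ge1}l^4\eps^{2l-2}
\le\frac{3\rho(1+17\eps^2)}{32D^4d}.
\end{equation}
Two wires give the first term of Eq.~\eqref{eq:upper}.

\subsection{Plates and other planar electrodes}

Call an electrode \emph{rounded} if it is a union of closed balls centered on
$z=0$ with radii at most $h$. This includes plates and segments with semicircular
edges. For a surface point $\bm s$, take $\mathcal K'$ to be such a ball through
$\bm s$, with radius $a\le h$ and center $\bm c=\bm s-a\bm n$. Its exterior
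Poisson kernel is
\begin{equation}
P(\bm r,\bm s)=\frac{|\bm r-\bm c|^2-a^2}{4\pi a|\bm r-\bm s|^3}.
\end{equation}
Since $c_z=0$ and $s_z=an_z$, differentiation at $\bm r=0$ gives
\begin{equation}
\sigma_z^{\mathcal K'}=\frac{3n_z(s^2-2a\,\bm s\cdot\bm n)}{4\pi s^5},
\qquad s=|\bm s| .
\end{equation}
Put $t=(1-n_z^2)^{1/2}$ and $\eta=2h/s$. Because $s_zn_z\ge0$, we have
$-\bm s\cdot\bm n\le st$. Equation~\eqref{eq:compare} then yields
$|\sigma_z|\le3|n_z|(1+\eta t)/4\pi s^3$. Moreover,
\begin{equation}
|n_z|(1+\eta t)^2\le\exp(-t^2/2+2\eta t)\le\exp(2\eta^2).
\end{equation}
The surface covers its projection $\mathcal F$ on the plane twice, with
$|n_z|\,dA=dx\,dy$. With $r^2=x^2+y^2\le s^2$, the contribution of any set of
rounded electrodes obeys
\begin{equation}
\int\sigma_z^2\,dA\le\frac9{8\pi^2}\int_{\mathcal F}
\frac{\exp(8h^2/r^2)}{r^6}\,dx\,dy .
\label{eq:footprint}
\end{equation}

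For the plates, $\mathcal F$ lies in $|y|\ge B$. There $8h^2/r^2\le1/8$ and
$\int r^{-6}dx\,dy=3\pi/16B^4$. The plates contribute at most
$27\exp(1/8)/(128\pi B^4)<0.0761/B^4$, which completes the proof of
Eq.~\eqref{eq:upper}. By the same argument, a rounded supporting frame in
$|x|\ge X\ge8h$ adds at most $0.0761/X^4$.

\section{Surface noise of blade traps}
\label{app:blades}

\subsection{Reduction to an electrostatic energy}

Let $\psi_i=r_i/4\pi r^3$ be the free dipole potential. The potential with grounded
blades is $u=\psi_i-v$, where $v$ is the Coulomb potential of $\sigma_i$ and equals
$\psi_i$ on and inside the blades. Define
\begin{equation}
\mathcal E[\mu]=\iint\frac{d\mu\,d\mu'}{4\pi|\bm r-\bm r'|},\qquad
H_i=\mathcal E[\sigma_i].
\end{equation}
Then $H_i=\int\sigma_i\psi_i\,dA=\partial_iv(0)$.

We use an identity of Rellich type~\cite{Rellich}. Where $u$ is harmonic, the field
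\begin{equation}
2(\bm r\cdot\nabla u)\nabla u-\bm r|\nabla u|^2+u\nabla u
\end{equation}
has zero divergence. Its flux into the blades is
$-\int(\bm s\cdot\bm n)\sigma_i^2\,dA$. On a small sphere about the ion, only the
dipolar part of $u$ contributes. That part has radial dependence
$F=1/4\pi r^2-H_ir$, so the outward flux is
\begin{equation}
\frac{4\pi r^2}{3}\left(rF'^2-\frac{2F^2}{r}+FF'\right)=3H_i .
\end{equation}
The maximum principle gives $|v|\le1/(4\pi dr)$. Caccioppoli's inequality then
bounds $\int|\nabla u|^2$ over a shell $r_0<r<2r_0$ by $O(1/r_0)$, so the flux
vanishes along a sequence of large spheres. Hence
$3H_i=-\int(\bm s\cdot\bm n)\sigma_i^2\,dA$.

Let $\bm s_0$ be the point of a blade nearest the ion. Convexity gives
$(\bm s_0-\bm s)\cdot\bm n\le0$ on that blade, so $-\bm s\cdot\bm n\le d$. For any
trial charge $\mu$ on or inside the blades, $\int\psi_i\,d\mu$ is the mutual energy
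of $\mu$ and $\sigma_i$. The Cauchy--Schwarz inequality for Coulomb
energy~\cite{Landkof} now yields
\begin{equation}
\Lambda_i\ge\frac{3H_i}{d},\qquad
H_i\ge\frac{(\int\psi_i\,d\mu)^2}{\mathcal E[\mu]} .
\label{eq:variational}
\end{equation}
As a check, a plane at distance $d$ has $H=1/16\pi d^3$ for the normal direction.
The first inequality is then an equality and returns the known
$\Lambda=3/16\pi d^4$~\cite{Low}.

\subsection{Arbitrary blades}

Let $\zeta=f(w)$ map the unit disk conformally onto the vacuum cross section, with
$f(0)=0$ and $f'(0)=R>0$. By symmetry, $f$ is odd, preserves each quadrant, and
maps each quarter circle to one blade. The RF potential is
\begin{equation}
\frac V2+\frac V\pi\operatorname{Im}\ln\frac{1+w^2}{1-w^2},
\end{equation}
so $\kappa=4d^2/\pi R^2$. The Schwarz lemma gives $R\ge d$, and hence
$\kappa\le4/\pi$. Koebe's theorem states that a univalent map of the disk with
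value 0 and derivative 1 at the origin covers the disk of radius
$1/4$~\cite{Duren}. Applied to $f(\sqrt w)^2/R^2$, it gives $d\ge R/2$.

A two-dimensional dipole along $i$ has potential $\zeta_i/2\pi|\zeta|^2$, where
$\zeta_y=y$ and $\zeta_z=z$. The neutral boundary charges $\mu_i$ that reproduce
this potential on the blades are the derivatives of harmonic measure,
\begin{equation}
d\mu_y+i\,d\mu_z=\frac{w\,d\theta}{\pi R},\qquad w=e^{i\theta}.
\end{equation}
Their energies per unit length are $W_i=\int\zeta_i\,d\mu_i/2\pi|\zeta|^2$, and
\begin{equation}
\sum_{i=y,z}\frac{\zeta_i\,d\mu_i}{2\pi|\zeta|^2}=\frac{d\nu}{\pi R^2},\qquad
d\nu=\frac R{2\pi}\Real\frac{w}{f(w)}\,d\theta .
\end{equation}
The measure $\nu$ is nonnegative, because $w$ and $f(w)$ share a quadrant. It has
total mass 1, by the mean-value property of the bounded analytic function $w/f$.
Thus $W_y+W_z=1/\pi R^2$. The variable $t=|f|/R$ obeys $t\ge1/2$ and
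$\int t\,d\nu\le1$.

As trial charges, extend $\mu_i$ uniformly over $|x|<R$. In Fourier space the
Coulomb kernel satisfies $1/(k^2+k_\perp^2)\le1/k_\perp^2$, so their energies are
at most $2RW_i$. Let $A_i$ be the integral of $\psi_i$ against the corresponding
trial charge. Integrating over $x$ gives
\begin{equation}
A_y+A_z=\frac1{\pi R^2}\int\frac{d\nu}{\sqrt{1+t^2}} .
\end{equation}
For $t\ge1/2$ we have $(1+t^2)^{-1/2}\ge(3-t)/\sqrt8$. This is trivial for
$t\ge3$, and otherwise follows from
\begin{equation}
8-(3-t)^2(1+t^2)=(t-1)^2(4t-t^2-1).
\end{equation}
Hence $A_y+A_z\ge1/(\sqrt2\pi R^2)$, and
\begin{equation}
H_y+H_z\ge\sum_i\frac{A_i^2}{2RW_i}
\ge\frac{(A_y+A_z)^2}{2R(W_y+W_z)}\ge\frac1{4\pi R^3}.
\end{equation}
Equation~\eqref{eq:variational} gives $\bar\Lambda\ge3/(8\pi R^3d)$. Substituting
$R^2=4d^2/\pi\kappa$ proves Eq.~\eqref{eq:floor}.

\subsection{The reference trap}

Each tip contains a cylinder of radius $a=0.38d$, centered $1.38d$ from the ion.
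In each cylinder, place a line charge displaced by $a/2$ toward the ion, at
distance $\ell=1.19d$ from it. Give it density $\operatorname{sgn}\zeta_i$ on
$|x|<\ell$. Then replace each line by the charge on its cylinder surface that has
the same exterior potential. This changes neither the mutual energies nor the
integral of $\psi_i$, which is
\begin{equation}
A_y=\frac{\sqrt2\cos30^\circ}{\pi\ell},\qquad
A_z=\frac{\sqrt2\sin30^\circ}{\pi\ell}.
\end{equation}
Two such lines of equal sign at separation $r$ have mutual energy
$(\ell/\pi)\,j(r/2\ell)$, where
\begin{equation}
j(t)=\operatorname{arsinh}(1/t)-\sqrt{1+t^2}+t .
\end{equation}

By the addition theorem for $K_0$~\cite{Watson}, the self-energy kernel of one
cylinder at axial wave number $k$ is
\begin{equation}
\frac1{2\pi}\sum_{l=-\infty}^\infty
\frac{I_l(\xi/2)^2}{I_l(\xi)^2}\,I_l(\xi)K_l(\xi),\qquad \xi=|k|a .
\end{equation}
For $l=0$, Cauchy--Schwarz applied to
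$I_0(\xi)=\pi^{-1}\int_0^\pi e^{\xi\cos\theta}d\theta$ gives
$I_0(\xi/2)^2\le I_0(\xi)$. For $l\ge1$, the power series gives
$I_l(\xi/2)\le2^{-l}I_l(\xi)$, and
\begin{equation}
I_l(\xi)K_l(\xi)=\int_0^\infty\frac{qJ_l(q)^2}{q^2+\xi^2}\,dq\le\frac1{2l}.
\end{equation}
The kernel is therefore at most $[K_0(\xi)+\ln(4/3)]/2\pi$. Transforming back, the
self-energy is at most $(\ell/\pi)[j(a/2\ell)+\ln(4/3)]$.

The four lines have separations $\ell$, $\sqrt3\ell$, and $2\ell$. Their total
energy is at most $4\ell T_i/\pi$, with
\begin{align}
T_{y,z}={}&j(a/2\ell)+\ln(4/3)-j(1)\nonumber\\
&\pm\left[j(1/2)-j(\sqrt3/2)\right].
\end{align}
The values $j(a/2\ell)=1.6811$, $j(1/2)=0.8256$, $j(\sqrt3/2)=0.5298$, and
$j(1)=0.4672$ give $T_y<1.798$ and $T_z<1.206$. Equation~\eqref{eq:variational}
becomes
\begin{equation}
\Lambda_y\ge\frac{9}{8\pi d\,\ell^3T_y},\qquad
\Lambda_z\ge\frac{3}{8\pi d\,\ell^3T_z},
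\end{equation}
which proves Eq.~\eqref{eq:ref}.

\begin{thebibliography}{99}

\bibitem{Bruzewicz} C.~D. Bruzewicz, J.~Chiaverini, R.~McConnell, and J.~M. Sage,
Appl. Phys. Rev. \textbf{6}, 021314 (2019).

\bibitem{Monroe} C.~Monroe \emph{et al.}, Rev. Mod. Phys. \textbf{93}, 025001
(2021).

\bibitem{Turchette} Q.~A. Turchette \emph{et al.}, Phys. Rev. A \textbf{61},
063418 (2000).

\bibitem{Brownnutt} M.~Brownnutt, M.~Kumph, P.~Rabl, and R.~Blatt, Rev. Mod. Phys.
\textbf{87}, 1419 (2015).

\bibitem{Menon} A.~Menon \emph{et al.}, Monolithic segmented 3D ion trap for
quantum technology applications, arXiv:2603.16048 (2026).

\bibitem{Brucke} E.~Brucke \emph{et al.}, A monolithic segmented 3D ion trap
fabricated from fused silica by selective laser-induced etching, arXiv:2609.01694
(2026).

\bibitem{Chu} C.-T.~B. Chu, H.-C. Chen, T.~Hsu, H.-Y. Lo, M.-S. Chang, and G.-D.
Lin, Reducing ion heating in quantum computing: A novel 3D-printed micro ion trap
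with skeleton structure, arXiv:2510.22725 (2025).

\bibitem{Morrison} N.~Morrison \emph{et al.}, End-to-end inverse design of 3D
printed micro ion traps for quantum computing, arXiv:2612.38476 (2026).

\bibitem{Teller} M.~Teller \emph{et al.}, Predicting electric-field noise in ion
traps using fluctuation electrodynamics, arXiv:2610.01693 (2026).

\bibitem{Low} G.~H. Low, P.~F. Herskind, and I.~L. Chuang, Phys. Rev. A
\textbf{84}, 053425 (2011).

\bibitem{Chiaverini} J.~Chiaverini \emph{et al.}, Quantum Inf. Comput. \textbf{5},
419 (2005), arXiv:quant-ph/0501147.

\bibitem{Brewer} R.~G. Brewer, R.~G. DeVoe, and R.~Kallenbach, Phys. Rev. A
\textbf{46}, R6781 (1992).

\bibitem{Kumph} M.~Kumph, C.~Henkel, P.~Rabl, M.~Brownnutt, and R.~Blatt, New J.
Phys. \textbf{18}, 023020 (2016).

\bibitem{Watson} G.~N. Watson, \emph{A Treatise on the Theory of Bessel
Functions}, 2nd ed. (Cambridge University Press, 1944).

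\bibitem{Rellich} F.~Rellich, Math. Z. \textbf{46}, 635 (1940).

\bibitem{Landkof} N.~S. Landkof, \emph{Foundations of Modern Potential Theory}
(Springer, 1972).

\bibitem{Duren} P.~L. Duren, \emph{Univalent Functions} (Springer, 1983).

\end{thebibliography}

\end{document}
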